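# The MISO broadcast channel with delayed CSIT: capacity within 0.81 bit for any number of users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid, Maddah-Ali and Avestimehr approximated the capacity region of the Rayleigh-fading MISO broadcast channel with delayed channel state information at the transmitter (CSIT). Their gap is 1.81 bits per user for two users and $2\log_2(K+2)$ bits per user for $K$ users. They asked whether the gap can be made independent of $K$, and what happens when the noise variances differ. We prove a gap of 0.39 bit for two users and 0.81 bit for every $K$. In their definition, the gap is in fact $O(\log\log K/\log K)$, uniformly in the power. For two users with arbitrary noise variances, we prove a new outer bound and achieve it within 1.45 bits per user.

## 1. Model, previous work and results

A transmitter with $M$ antennas serves $K$ single-antenna users, where $M\ge K\ge2$. User $k$ receives
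$$Y_{k,t}=g_{k,t}^{\top}X_t+Z_{k,t},\qquad g_{k,t}\sim\mathcal{CN}(0,I_M),\quad Z_{k,t}\sim\mathcal{CN}(0,N_k).$$
All channel vectors and noises are independent. Write $G_t=(g_{1,t},\dots,g_{K,t})$. The input $X_t$ is a function of the independent uniform messages $W=(W_1,\dots,W_K)$ and of $G^{t-1}$, subject to $\frac1n\sum_t\mathbb E\|X_t\|^2\le P$. As in [1, 2], the decoders know $G^n$. Let $\mathcal C$ be the capacity region. Rates are in nats unless bits are specified.

Put $H_K=\sum_{j\le K}1/j$ and
$$c(\rho)=\mathbb E\ln\Big(1+\frac{\rho}{M}\|g\|^2\Big),\qquad \mathcal P_K(C)=\Big\{R\ge0:\ \sum_{j=1}^K\frac{R_{\pi(j)}}j\le C\ \text{ for all permutations }\pi\Big\}.$$
We will use
$$c(\rho/\lambda)\ge c(\rho)-\ln\lambda\quad(\lambda\ge1),\qquad \ln(1+\rho)-\tfrac12\le c(\rho)\le\ln(1+\rho).\tag{1}$$
The last two bounds follow from Jensen's inequality. For the lower one, use the convexity of $u\mapsto\ln(1+\rho e^u)$ and $\mathbb E\ln(\|g\|^2/M)=\psi(M)-\ln M\ge-1/M$, where $\psi$ is the digamma function.

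We say that $\mathcal C$ is *within $\gamma$ of* $\mathcal O$ if $\mathcal C\subseteq\mathcal O$ and $((r_k-\gamma)^+)_k\in\mathcal C$ for every $r\in\mathcal O$. This implies the condition used in [2], namely $\mathcal O\ominus\gamma\subseteq\mathcal C$, where $\mathcal O\ominus\gamma=\{R\ge0:R+\gamma\mathbf 1\in\mathcal O\}$.

### Previous work

Maddah-Ali and Tse [1] found the degrees-of-freedom region. For $M=K$ and $N_k=1$, Vahid, Maddah-Ali and Avestimehr [2] gave the outer bound $\mathcal P_K(c(P))$. Their gap is 1.81 bits for $K=2$ (1.1 bits numerically) and $2\log_2(K+2)$ bits in general. To our knowledge these are the best previously proved gaps.

Shayevitz and Wigger [3] gave a general two-user inner bound. He, Yang and Piantanida [4] gave a $K$-user joint source–channel scheme. They proved that it has optimal degrees of freedom and showed numerical gains for $K=2,3$.

For two users of unequal strength, earlier work concerns generalized degrees of freedom (GDoF), which leave an $o(\log\rho)$ error. With SNRs $\rho$ and $\rho^\alpha$, Chen, Elia and Jafar [5] placed the sum GDoF between $1+\alpha^2/(2+\alpha)$ and $1+\alpha/3$. See also [6], and [7], which reports a GDoF characterization for the two-user MIMO model. We know of no earlier constant-gap result for arbitrary noise variances.

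### New results

**Theorem 1 (any number of users).** Let $N_1=\dots=N_K=1$, $P>0$ and $C=c(P)$.

(a) $\mathcal C$ is within **0.81 bit** of $\mathcal P_K(C)$ for every $K$. For $K=2$ it is within **0.39 bit**.

(b) With $\Delta_K=2+\ln(H_K/2)$,
$$\mathcal P_K\big((C-\Delta_K)^+\big)\subseteq\mathcal C\subseteq\mathcal P_K(C).$$

Since $\mathcal P_K(C)\ominus\gamma=\mathcal P_K(C-\gamma H_K)$, part (b) bounds the gap in the sense of [2] by
$$\Delta_K/H_K=O(\log\log K/\log K).$$
The same bound holds for the gap to the symmetric capacity.

**Corollary.** Under the same assumptions, the sum capacity satisfies
$$\frac K{H_K}\min\Big\{1,\frac P{17H_K}\Big\}\le C_{\rm sum}\le\frac K{H_K}\ln(1+P).$$

Thus $C_{\rm sum}=K^{1-o(1)}$ at every fixed SNR. By comparison, the sum rate given by the lower bound in [2, Theorem 2] is at most $\pi^2P/(6H_K)$.

**Theorem 2 (two users, arbitrary noise).** Let $K=2$, $P>0$ and $0<N_1\le N_2$. Put $C_k=c(P/N_k)$ and $\alpha=C_2/C_1$. Then $\mathcal C$ is within one nat (less than **1.45 bits**) of the set $\mathcal O$ of nonnegative pairs satisfying
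$$R_1\le C_1,\qquad R_2\le C_2,\qquad R_1+2R_2\le C_1+C_2,\qquad (1+\alpha)R_1+R_2\le C_1+C_2+1.$$

In the high-SNR limit, Theorem 2 gives sum GDoF $1+\alpha^2/(1+2\alpha)$ under Rayleigh fading. For $0<\alpha<1$ this lies strictly between the two bounds of [5]. We have not compared this formula with [6, 7]. Our claim of novelty concerns the finite-SNR outer bound and the uniform gap.

### Methods and credit

The $K$-user encoder has the subset structure of [1] and forwards quantized overheard signals, as in [2, 4]. For $K=2$ with equal noise, the rate we use is already achievable by [4], and only the gap estimate is new.

For general $K$, each receiver decodes jointly over all subsets and phases, in the manner of noisy network coding [8]. A flow argument then gives a closed-form rate. Letting the quantization noise grow with the network size is an idea from relay networks [9].

The converse of Theorem 2 rests on a new inequality, Lemma 4(iii). Its proof adapts the MMSE comparison in Verdú and Guo's proof of the entropy power inequality [11].

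## 2. A coding lemma

A *scheme* is a finite sequence of segments $s$ with durations $t_s\ge0$ summing to 1. Each segment has the following data.

- **Layers.** These are independent vectors $X_u\sim\mathcal{CN}(0,\frac{P_u}MI)$ with $P_u>0$ and $\sum_uP_u\le P$. The channel input is their sum. We write $\mathbf X$ for the list of all layers in the segment.
- **Descriptions.** Each has the form $V_q=g_i^\top X_u+Z_q$ for some user $i$ and layer $u$. The $Z_q$ are independent circular Gaussian variables of positive variance.
- **Parents.** Each layer has a set of parents, chosen from the messages and the descriptions of earlier segments. The parents will index its codeword.

For receiver $k$, fix a set $\Lambda_k$ consisting of $W_k$ and some descriptions. A layer is *tracked* if all its parents lie in $\Lambda_k$. A *cut* is a set $E$ with $W_k\in E\subseteq\Lambda_k$.

In segment $s$, let $X'$ be the tracked layers with a parent in $E$, and let $X''$ be the other tracked layers. Let $V'$ and $V''$ be the descriptions of the segment in $E$ and in $\Lambda_k\setminus E$, respectively. Define
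$$\phi_s(E)=I(X';Y_k,V''\mid X'',G)-I(\mathbf X;V'\mid X',X'',V'',Y_k,G).\tag{2}$$

**Lemma 1.** A vector $R\ge0$ belongs to $\mathcal C$ if $R_k\le\sum_st_s\phi_s(E)$ for every $k$ with $R_k>0$ and every cut $E$ of receiver $k$.

*Proof.* By continuity and closedness of $\mathcal C$, we may assume that the rate and power inequalities are strict. Fix a small $\epsilon>0$, and give segment $s$ length $\lfloor nt_s\rfloor$.

The *ideal law* consists of independent copies of the single-letter variables, one for each channel use. We write $p$ for its densities. For a description $q$ in segment $s$, put $r_q=t_sI(\mathbf X;V_q\mid G)$.

*Codebooks.* For each layer and each value of its parents, draw an independent Gaussian codeword. For each description $q$, draw $\lceil e^{n(r_q+2\epsilon)}\rceil$ independent standard Gaussian words. Once the states of the segment are known, scale these words symbol by symbol so that they have law $p(v_q\mid G)$.

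*Encoding.* In each segment, send the sum of the codewords selected by the parents. Afterwards, determine each description by rejection sampling, as in [12]. Scan its words in order, accepting $v$ with probability
$$\min\Big\{1,\ e^{-n(r_q+\epsilon)}\frac{p(v\mid\mathbf x,G)}{p(v\mid G)}\Big\}.$$
The value of the description is the first accepted index. If there is none, declare failure. This procedure uses only delayed CSIT.

Given $(\mathbf x,G)$, each word is accepted with probability $\zeta e^{-n(r_q+\epsilon)}$, where
$$\zeta=\int\min\{p(v\mid\mathbf x,G),\ e^{n(r_q+\epsilon)}p(v\mid G)\}\,dv\le1.$$
The law of the accepted word is within total variation $1-\zeta$ of $p(v\mid\mathbf x,G)$.

The transmitted codewords come from fresh codebooks, so they are Gaussian and independent of the past. The law of large numbers therefore gives $\zeta\to1$ in probability. The failure probability is at most $\mathbb E\exp(-\zeta e^{n\epsilon})$, which tends to zero. By induction on the segments, the selected words, states and outputs have a joint law within total variation $o(1)$ of the ideal law.

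Call the messages, states, outputs, selected indices and selected words the *transcript*. Given a transcript without failure, the unselected words are independent. Those that were scanned and rejected have density at most $(1-e^{-n\epsilon})^{-1}p(v\mid G)\le2p(v\mid G)$ for large $n$. All others keep their original laws.

*Decoding.* A *candidate* assigns a value to each element of $\Lambda_k$. It determines a word for every tracked layer and every description in $\Lambda_k$. For a cut $E$, collect these words over all segments and set
$$T_E=\ln\frac{p(x',v'\mid x'',v'',y_k,G)}{p(x')\prod_{q\in E}p(v_q\mid G)}.$$
Under the ideal law, the mean contribution of one symbol of segment $s$ is
$$I(X';Y_k,V''\mid X'',G)+\sum_{q}h(V_q\mid G)-h(V'\mid X',X'',V'',Y_k,G),$$
where $q$ runs over the components of $V'$. We have $h(V_q\mid G)=I(\mathbf X;V_q\mid G)+h(Z_q)$ and $\sum_qh(Z_q)=h(V'\mid\mathbf X,V'',Y_k,G)$. Hence, for the true candidate, $T_E/n$ converges in probability to
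$$\theta_E=\sum_st_s\phi_s(E)+\sum_{q\in E}r_q.$$
The receiver outputs the message of any candidate that satisfies $T_E\ge n(\theta_E-\epsilon)$ for every cut. The true candidate passes with probability tending to one.

A candidate with a wrong message differs from the truth exactly on some cut $E$. Its words $(x'',v'')$ belong to the transcript, while its words $(x',v')$ are unselected. Consequently
$$\mathbb E[e^{T_E}\mid\text{transcript}]\le2^{|E|}.$$
By Markov's inequality and a union bound, some such candidate passes with probability
$$O\Big(\exp\Big\{n\Big[R_k+\sum_{q\in E}(r_q+2\epsilon)-\theta_E+\epsilon\Big]\Big\}\Big).$$
This tends to zero for small $\epsilon$, and there are finitely many cuts.

Finally, let the encoder stop if its energy would exceed $nP$. This event has vanishing probability. Fixing a good realization of the codebooks and acceptance coins gives a deterministic code. ∎

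The next lemma estimates the two terms of (2).

**Lemma 2.** Let $X\sim\mathcal{CN}(0,\frac QMI)$ and $Y=g_0^\top X+Z$. Assume that, given $G$, the variable $Z$ is independent of $X$ and of the description noises.

(i) Let $g_0,\dots,g_m$ be independent channel vectors, where $m\le M-1$. If $V_l=g_l^\top X+Z_l$ with noise variance $N$, then
$$I(X;V_1,\dots,V_m\mid Y,G)\ge m\,c\big(Q/(eN)\big).$$

(ii) If $Z\sim\mathcal{CN}(0,N_0)$ and $V=g_0^\top X+Z'$ with noise variance $N$, then $I(X;V\mid Y,G)\le\ln(1+N_0/N)$.

*Proof.* (i) The $l$-th term of the chain rule is at least
$$h(V_l\mid g_0^\top X,\dots,g_{l-1}^\top X,G)-h(Z_l)=\mathbb E\ln\Big(1+\frac{Q}{MN}\|g_l^\perp\|^2\Big),$$
where $g_l^\perp$ is the component of $g_l$ orthogonal to $g_0,\dots,g_{l-1}$. We have $\|g_l^\perp\|^2=B_l\|g_l\|^2$, where $B_l\sim\mathrm{Beta}(M-l,l)$ is independent of $\|g_l\|$.

The numbers $\mathbb E\ln B_l=-\sum_{i=M-l}^{M-1}1/i$ decrease with $l$, and their sum over $1\le l\le M-1$ is $-(M-1)$. Their average over $l\le m$ is therefore at least $-1$. Jensen's inequality for the increasing convex function $u\mapsto c(Qe^u/N)$ proves (i).

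(ii) The mutual information is at most $h(V-Y)-h(Z')=\ln(1+N_0/N)$. ∎

## 3. Achievability with equal noise

In this section $N_k=1$ and $C=c(P)$.

**Proposition 3.** Let $D>0$, $0\le a\le c(P/(eD))$ and $b\ge\ln(1+1/D)$. Any $j\le K$ users can simultaneously achieve the rate
$$R^{(j)}=\frac{b}{\displaystyle\prod_{m=0}^{j-1}\Big(1+\frac b{C+ma}\Big)-1}.\tag{3}$$

*Proof.* We may discard the other users, so take $j=K$ and write $R=R^{(K)}$.

*The scheme.* There is one segment for each nonempty $J\subseteq[K]$, in order of nondecreasing size. Segment $J$ has a single layer $X_J$ of power $P$. For every $i\notin J$, it has a description $V_{J,i}$ of $g_i^\top X_J$ with noise variance $D$.

The parent of $X_{\{k\}}$ is $W_k$. For $|J|\ge2$, the parents of $X_J$ are the descriptions $V_{J\setminus\{i\},i}$ with $i\in J$.

Write $[x]_\ell=\prod_{i=0}^{\ell-1}(x+ia)$. Give each segment with $|J|=\ell\ge1$ the duration
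$$\tau_\ell=\frac Rb\,\frac{[b]_\ell\,[C]_{K-\ell}}{[C]_K},$$
and put $\tau_0=0$. Vandermonde's identity gives
$$\sum_{\ell=1}^K\binom K\ell\tau_\ell=\frac Rb\Big(\frac{[C+b]_K}{[C]_K}-1\Big)=1.$$
The definition also gives the balance equations
$$\tau_\ell\big(C+(K-\ell)a\big)-\tau_{\ell-1}b=\begin{cases}R,&\ell=1,\\(\ell-1)\tau_{\ell-1}a,&\ell\ge2.\end{cases}\tag{4}$$

*The cuts.* Let $\Lambda_k$ consist of the parents of all $X_J$ with $k\in J$. Exactly these layers are tracked. Given a cut $E$, let $\mathcal F$ be the family of sets $J\ni k$ such that $X_J$ has a parent in $E$. Then $\{k\}\in\mathcal F$. There are three cases.

1. Suppose $J\in\mathcal F$. The second term of (2) vanishes. Moreover, $V''$ contains every $V_{J,i}$ with $J\cup\{i\}\notin\mathcal F$. Lemma 2(i) gives
$$\phi_J(E)\ge C+a\,\#\{i\notin J:J\cup\{i\}\notin\mathcal F\}.$$
2. Suppose $k\in J$ and $J\notin\mathcal F$. Then $\phi_J(E)=0$.
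3. Suppose $k\notin J$. The only description of this segment in $\Lambda_k$ is $V_{J,k}$. If it is not in $E$, then $\phi_J(E)=0$. Otherwise $J\cup\{k\}\in\mathcal F$, and Lemma 2(ii) gives $\phi_J(E)\ge-b$.

Let $d(J)$ be the number of members of $\mathcal F$ obtained by deleting one element from $J$. Summing the three cases gives
$$\sum_J\tau_{|J|}\phi_J(E)\ge\sum_{J\in\mathcal F}\Big[\tau_{|J|}\big(C+(K-|J|)a\big)-\tau_{|J|-1}b-d(J)\tau_{|J|-1}a\Big].$$
Every member of $\mathcal F$ contains $k$, so $d(J)\le|J|-1$. By (4), the term for $J=\{k\}$ equals $R$, and every other term is nonnegative. Lemma 1 completes the proof. ∎

### Estimating the rate

Take $D\ge1/e$, and put $\delta=1+\ln D$ and $a=(C-\delta)^+$. This value of $a$ is admissible by (1). We claim that
$$R^{(j)}\ge\frac C{H_j}-\delta\Big(\frac1{H_j}-\frac1j\Big)-\frac b2\Big(1-\frac1j\Big).\tag{5}$$

Let $e_r$ be the elementary symmetric polynomials of the $j$ numbers $1/(C+ma)$, $0\le m<j$. Then $1/R^{(j)}=\sum_{r\ge1}b^{r-1}e_r$. By Newton's inequalities, the sequence $(e_r)$ is log-concave, so $e_{r+1}\le e_re_2/e_1$ for $r\ge1$. Hence
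$$\frac{1-be_2/e_1}{R^{(j)}}=e_1+\sum_{r\ge1}b^r\Big(e_{r+1}-\frac{e_re_2}{e_1}\Big)\le e_1.$$
Thus $R^{(j)}\ge1/e_1-be_2/e_1^2$. The Cauchy–Schwarz inequality gives $e_2/e_1^2\le\frac12(1-1/j)$.

By concavity of the harmonic mean, $1/e_1$ is concave in $a\in[0,C]$. It equals $C/j$ at $a=0$ and $C/H_j$ at $a=C$. Therefore
$$\frac1{e_1}\ge\frac C{H_j}-(C-a)\Big(\frac1{H_j}-\frac1j\Big),$$
which proves (5).

### The inner bounds in Theorem 1

Let $r\in\mathcal P_K(C')$ with $C'>0$. Order its coordinates as $r_1\ge\dots\ge r_K$, and put $r_{K+1}=0$. Then
$$r=\sum_j\lambda_j\frac{C'}{H_j}\mathbf 1_{[j]},\qquad\lambda_j=\frac{H_j(r_j-r_{j+1})}{C'}\ge0,\qquad\sum_j\lambda_j\le1.$$
By time sharing, it suffices to compare $R^{(j)}$ with $C'/H_j$ for each $j\le K$.

**Part (b).** Take $D=H_K/2$ and $b=1/D$. By (5), for all $j\le K$,
$$H_jR^{(j)}\ge C-\delta-H_Kb/2=C-\Delta_K.$$

**Part (a), general $K$.** Take $D=1$ and $b=\ln2$. By (5), $C/H_j-R^{(j)}\le f(j)$, where
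$$f(j)=\frac1{H_j}-\frac\kappa j+\frac{\ln2}2,\qquad\kappa=1+\frac{\ln2}2.$$
The difference $f(j+1)-f(j)$ has the sign of $u_j-1$, where $u_j=\kappa H_jH_{j+1}/j$.

The sequence $u_j$ decreases, because $\frac j{j+1}+\frac j{j+2}<H_j$. This inequality is checked directly for $j\le3$, and it follows from $H_j>2$ for $j\ge4$. Using
$$H_{15}=3.3182\ldots,\qquad H_{16}=3.3807\ldots,\qquad H_{17}=3.4395\ldots,$$
we find $u_{15}>1>u_{16}$. Hence $f(j)\le f(16)<0.559$ nat, which is less than 0.81 bit.

**Part (a), $K=2$.** Take $D=e^{-1/5}$, so that $\delta=4/5$. Since $\ln(1+e^{1/5})<4/5$, we may take $b=4/5$. Formula (3) gives $R^{(1)}=C$ and $R^{(2)}=C(C+a)/(2C+a+b)$. As $a\ge C-b$,
$$\frac{2C}3-R^{(2)}=\frac{C(C-a+2b)}{3(2C+a+b)}\le\frac b3=\frac4{15}\text{ nat}<0.39\text{ bit}.$$

The outer bound $\mathcal C\subseteq\mathcal P_K(C)$ is known [2]. We include its short proof in Section 4.2.

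**Proof of the corollary.** By (1), $c(17H_K)-\Delta_K\ge\ln34-\frac52>1$. Part (b) therefore gives sum rate at least $K/H_K$ at power $17H_K$. Use this code for a fraction $\min\{1,P/(17H_K)\}$ of the time and remain silent otherwise. For the upper bound, average the inequalities defining $\mathcal P_K(C)$ over $\pi$ and use (1). ∎

## 4. Converse bounds

### 4.1 An inequality for arbitrary input distributions

We use the I-MMSE formula of Guo, Shamai and Verdú [10] in the following form. Let $S$ be a complex random variable with finite second moment, and let $Z\sim\mathcal{CN}(0,1)$ be independent of $(S,A)$. Then
$$I(S;S+\sqrt{N_0}Z\mid A)=\int_{N_0}^\infty\operatorname{mmse}(S\mid S+\sqrt NZ,A)\,\frac{dN}{N^2}.\tag{6}$$

**Lemma 4.** Use the notation of Theorem 2. Let $(U,X)$ be independent of the channel vectors and noises, with $\mathbb E\|X\|^2\le P$. Put $I_k=I(X;Y_k\mid U,G)$ and $\Gamma=I(X;Y_2\mid Y_1,U,G)$. Then:

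(i) $I_k\le C_k$;

(ii) $I_1-I_2\le C_1-C_2$;

(iii) $\Gamma\le\alpha I_1+1$.

*Proof.* Let $\xi=P\|g\|^2/M$, and define
$$m(N)=\frac1N\operatorname{mmse}(g^\top X\mid g^\top X+\sqrt NZ,\ g,U),\qquad\bar m(N)=\mathbb E\frac\xi{\xi+N}.$$
Linear estimation gives $m(N)\le\mathbb E[v/(v+N)]$, where $v=g^\top\mathbb E[XX^\dagger]\bar g$. This bound is an increasing, concave and unitarily invariant function of $\mathbb E[XX^\dagger]$. Under the trace constraint it is therefore largest at $(P/M)I$. Thus $m\le\bar m\le1$.

By (6) and direct integration,
$$I_k=\int_{N_k}^\infty m(N)\frac{dN}N,\qquad C_k=\int_{N_k}^\infty\bar m(N)\frac{dN}N.$$
This proves (i) and (ii).

For (iii), define
$$\mu(N)=\frac1N\operatorname{mmse}(g_2^\top X\mid g_2^\top X+\sqrt NZ,\ Y_1,G,U),\qquad\nu=\sup_{N\ge N_2}\mu(N).$$
Then $\mu\le m$, $0\le\nu\le1$, and $\Gamma=\int_{N_2}^\infty\mu(N)\,dN/N$.

*Step 1: a lower bound on $I_1$.* Fix $N_1<N<N_2\le N'$. Put $\lambda=(N-N_1)/(N'-N_1)$ and $\tilde Y=g_2^\top X+\sqrt{N'}Z$. Define
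$$g_\pm=\sqrt{1-\lambda}\,g_1\pm\sqrt\lambda\,g_2,\qquad Y_\pm=\sqrt{1-\lambda}\,Y_1\pm\sqrt\lambda\,\tilde Y.$$
Each $g_\pm$ is $\mathcal{CN}(0,I_M)$ and is independent of $(U,X)$. Also, $Y_\pm$ equals $g_\pm^\top X$ plus independent Gaussian noise of variance $N$. Hence
$$Nm(N)=\operatorname{mmse}(g_\pm^\top X\mid Y_\pm,g_\pm,U).$$

Let $\varepsilon_k=g_k^\top X-\mathbb E[g_k^\top X\mid Y_1,\tilde Y,G,U]$. Extra observations cannot increase the MMSE, so
$$Nm(N)\ge\mathbb E\big|\sqrt{1-\lambda}\,\varepsilon_1\pm\sqrt\lambda\,\varepsilon_2\big|^2.$$
Averaging over the two signs cancels the cross term and gives
$$Nm(N)\ge\lambda\,\mathbb E|\varepsilon_2|^2=\lambda N'\mu(N')\ge(N-N_1)\mu(N').$$
Thus $m(N)\ge(1-N_1/N)\nu$ on $(N_1,N_2)$. Integrate this bound, and use $m\ge\mu$ on $[N_2,\infty)$. Together with (1), this gives
$$I_1\ge\Gamma+\nu\Big(\ln\frac{N_2}{N_1}-1\Big)\ge\Gamma+\nu(C_1-C_2-1).\tag{7}$$

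*Step 2: an upper bound on $\Gamma$.* We have $\mu\le\min\{\nu,\bar m\}$ on $[N_2,\infty)$, and $\min\{\nu,\bar m\}\ge\nu\bar m$ everywhere. Therefore
$$\Gamma-\nu C_2\le\int_{-\infty}^\infty\big[\min\{\nu,\bar m(e^u)\}-\nu\bar m(e^u)\big]\,du.$$

Let $L=\ln\xi+L_0$, where $L_0$ is an independent standard logistic variable. Then $\bar m(e^u)=\Pr(L>u)$. Let $\chi$ be the indicator of the upper tail of $L$ that has probability $\nu$. The integrand equals $\operatorname{Cov}(\chi,\mathbf 1\{L>u\})$, so the integral equals $\operatorname{Cov}(\chi,L)$.

Now $\operatorname{Var}\chi\le1/4$, and since $M\ge2$,
$$\operatorname{Var}L=\psi'(M)+\pi^2/3\le\pi^2/2-1<4.$$
The Cauchy–Schwarz inequality gives
$$\Gamma\le\nu C_2+1.\tag{8}$$

*Step 3.* Since $\alpha(C_1-C_2)=(1-\alpha)C_2$, inequalities (7) and (8) yield
$$\Gamma-\alpha I_1\le(1-\alpha)(\Gamma-\nu C_2)+\alpha\nu\le1.\qquad∎$$

### 4.2 The outer bounds

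Consider a sequence of reliable codes. For $A,B\subseteq[K]$, put
$$F(A\mid B)=\tfrac1nI(W;Y_A^n\mid W_B,G^n).$$
For $k\in A\setminus B$, Fano's inequality gives
$$R_k\le F(A\mid B)-F(A\mid B\cup\{k\})+o(1).\tag{9}$$

Let $T$ be an independent uniform time in $[n]$. Set $U=(T,W_B,Y_A^{T-1},G^{T-1})$ and $(X,Y,G)=(X_T,Y_T,G_T)$. Because the CSIT is delayed, $(U,X)$ is independent of the current channel vectors and noises. Moreover,
$$F(A\mid B)=I(X;Y_A\mid U,G),\qquad F(A'\mid B)\le I(X;Y_{A'}\mid U,G)\quad\text{for }A'\supseteq A.\tag{10}$$
To see this, apply the chain rule. The term at time $t$ for $A'$ is $h(Y_{A',t}\mid Y_{A'}^{t-1},W_B,G^t)-h(Z_{A'})$, because future states are independent of everything up to time $t$. Dropping the past outputs of users outside $A$ can only increase this term.

We omit the $o(1)$ terms below.

**Theorem 1.** With equal noise, symmetry and conditioning show that $h(Y_{k+1}\mid Y_{[k]},U,G)$ is nonincreasing in $k$. Hence $I(X;Y_{[k]}\mid U,G)/k$ is nonincreasing. Applying (10) with $A=B=[k]$ gives
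$$\frac{F([k+1]\mid[k])}{k+1}\le\frac{F([k]\mid[k])}k.$$
By (9), telescoping, and Lemma 4(i),
$$\sum_k\frac{R_k}k\le\sum_k\frac{F([k]\mid[k-1])-F([k]\mid[k])}k\le F(\{1\}\mid\emptyset)\le C.$$
Permuting the users gives $\mathcal C\subseteq\mathcal P_K(C)$. This completes the proof of Theorem 1. ∎

**Theorem 2.** The bounds $R_k\le F(\{k\}\mid\emptyset)\le C_k$ follow from (9), (10) and Lemma 4(i).

Take $A=B=\{2\}$ in (10). Then $R_2\le C_2-I_2$. By independence of the noises and Lemma 4(ii),
$$R_1\le I(X;Y_1,Y_2\mid U,G)\le I_1+I_2\le2I_2+C_1-C_2.$$
Hence $R_1+2R_2\le C_1+C_2$.

Now take $A=B=\{1\}$. Then $R_1\le C_1-I_1$, while Lemma 4(iii) gives
$$R_2\le I_1+\Gamma\le(1+\alpha)I_1+1.$$
Hence $(1+\alpha)R_1+R_2\le C_1+C_2+1$. This proves $\mathcal C\subseteq\mathcal O$.

## 5. Achievability with unequal noise

Let $(r_1,r_2)\in\mathcal O$, and write $\rho_k=P/N_k$ and $\Sigma=C_1+C_2$. If $r_2\le1$, it suffices to serve user 1 alone. We may therefore assume $r_2>1$. Then $C_2>1$, so $\rho_2>e-1$.

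Put $\theta=1/(1+\rho_2)$. A *high* layer has power $(1-\theta)P$, and a *low* layer has power $\theta P$. Use three segments.

1. Send one layer $X$ of power $P$ with parent $W_1$. Let $V_1$ describe $g_2^\top X$ with noise variance $N_2$.
2. Send a high layer $X_{\rm hi}$ with parent $W_2$ and a low layer with parent $W_1$. Let $V_2$ describe $g_1^\top X_{\rm hi}$ with noise variance $N_1$.
3. Send a high layer with parents $V_1,V_2$ and a low layer with parent $W_1$.

Take $\Lambda_k=\{W_k,V_1,V_2\}$. Put $\beta=c(\theta\rho_1)$ and $\eta=c(\theta\rho_2)$. By (1),
$$\beta\ge C_1-C_2-\tfrac12,\qquad\eta\le\ln2,\qquad\eta-\ln(1-\theta)\le\ln(2+1/\rho_2)<1.\tag{11}$$

The following table gives lower bounds on $\phi_s(E)$.

| Receiver and cut | Segment 1 | Segment 2 | Segment 3 |
|---|---|---|---|
| Receiver 1, $E=\{W_1\}$ | $\Sigma-1$ | $\beta-\ln2$ | $\beta$ |
| Receiver 1, any other cut | $C_1$ | $-\ln2$ | $C_1$ |
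| Receiver 2, $E=\{W_2\}$ | $0$ | $\Sigma-2$ | $0$ |
| Receiver 2, any other cut | $-\ln2$ | $C_2-\eta$ | $C_2-\eta$ |

The entries are justified as follows.

- The two entries $-\ln2$ follow from Lemma 2(ii). In segment 2, receiver 1 conditions on the low layer and can subtract it. For all other entries, the second term of (2) is zero.
- The entry $\Sigma-1$ follows from Lemma 2(i) and (1).
- The entry $\beta-\ln2$ follows from (1) and the observation $Y_1-V_2$. This observation contains only the low layer and noise of variance $2N_1$.
- For the entry $\Sigma-2$, apply Lemma 2(i) with the low layer included in $Z$. By (1) and (11),
$$I(X_{\rm hi};Y_2,V_2\mid G)\ge C_2-\eta+c\big((1-\theta)\rho_1/e\big)\ge\Sigma-2.$$
- The remaining nonzero entries use $I(\mathbf X;Y_1\mid G)=C_1$, $I(X_{\rm lo};Y_1\mid X_{\rm hi},G)=\beta$ and $I(X_{\rm hi};Y_2\mid G)=C_2-\eta$. Here we use that every cut other than $\{W_k\}$ contains a parent of the high layer of segment 3.

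Choose the durations
$$t_1=1-\frac{r_2}{C_2},\qquad t_2=\frac{r_2}\Sigma,\qquad t_3=1-t_1-t_2.$$
They are nonnegative and satisfy $t_2\le(1-t_1)/2$ and $t_2\le\alpha/(1+\alpha)$. By (11), $\ln2<1$ and the inequalities defining $\mathcal O$, the four weighted row sums are respectively at least
$$\begin{aligned}
\Sigma-2r_2-t_1-\tfrac12(1-t_1)-t_2&\ \ge\ r_1-1,\\
\frac{\Sigma-r_2}{1+\alpha}-t_2&\ \ge\ r_1-1,\\
r_2-2t_2&\ \ge\ r_2-1,\\
r_2-\ln2&\ \ge\ r_2-1.
\end{aligned}$$
Lemma 1 shows that $((r_1-1)^+,\,r_2-1)\in\mathcal C$. This completes the proof of Theorem 2. ∎

## 6. What remains open

We do not claim that the numerical constants are optimal. We do not know whether the $\ln\ln K$ growth of $\Delta_K$ is necessary. The case of three or more users with arbitrary noise variances is not settled here.
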